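\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\PL}{\mathsf{PreLie}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Hadamard products of operads]{Hadamard products of operads and tensor products of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18M70 (Primary), 17A30, 17B01, 17D25 (Secondary)}
\keywords{free operad, Hadamard product, Segre product, multiplicative envelope, Poincar\'e--Birkhoff--Witt theorem}

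\begin{abstract}
We determine all identities between the natural operations on the tensor product of two Lie algebras: the Hadamard square of the Lie operad is a free symmetric operad, with $1,1,11,191,5209,\dots$ generators of arities $2,3,4,5,6,\dots$. Previously, this was known for the suboperad generated by the binary operation. More generally, we prove that a Hadamard product of two or more operads is free whenever the multiplicative envelopes for each factor satisfy a polynomial form of the Poincar\'e--Birkhoff--Witt theorem; this covers pre-Lie algebras, Lie-admissible algebras and compatible Lie brackets. In the opposite direction, we show that the Segre product of two Koszul operads need not be finitely presented.
\end{abstract}

\maketitle

\section{Introduction}

The tensor product of two Lie algebras carries the commutative product
\[
(x\otimes u)*(y\otimes v)=[x,y]\otimes[u,v].
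\]
It has many other natural operations, since one may apply two different Lie polynomials to the two tensor factors. In general, the natural multilinear operations on the tensor product of a $\cP$-algebra and a $\cQ$-algebra form the Hadamard product $\cP\otimes\cQ$, the operad with components $\cP(n)\otimes\cQ(n)$. To say what kind of algebra such a tensor product is, one has to present this operad by generators and relations.

Dotsenko, Gubarev and Kolesnikov \cite{DGK} recently drew attention to the difficulty of this problem. They showed that, contrary to a claim going back to \cite{GK}, even the \emph{Segre product} of two quadratic operads, the suboperad of $\cP\otimes\cQ$ generated by binary operations, may fail to be quadratic. For Lie algebras, they proved that the product $*$ satisfies no identity besides commutativity \cite[Th.~1]{DGK}. This accounts for $(2n-3)!!$ of the $((n-1)!)^2$ independent operations of arity~$n$, and leaves open the description of the whole operad $\Lie\otimes\Lie$.

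We solve this problem for a class of operads containing $\Lie$. The class is defined by a version of the Poincar\'e--Birkhoff--Witt (PBW) theorem: the multiplicative envelope of an algebra $A$ should have a natural filtration whose associated graded algebra is the polynomial algebra on a Schur functor of~$A$. Our main result (Theorem~\ref{th:main}) states that the Hadamard product of any two or more such operads is a free symmetric operad, and counts its generators. In particular, the operads $\Lie\otimes\Lie$, $\Lie\otimes\PL$ and $\PL\otimes\PL$ are free.

Apart from \cite{DGK}, the closest earlier results concern the case where one factor is associative. Freeness of $\cP\otimes\Ass$ amounts to freeness of $\cP$ as a nonsymmetric operad, which Salvatore and Tauraso \cite{ST} proved for $\Lie$, and Bergeron and Livernet \cite{BL} proved for $\PL$. In that situation, the associative factor supplies an order on the inputs. In ours there is no preferred order, and we use two opposite ones. The PBW property turns each order into a basis on which operadic compositions are triangular. Passing to leading terms, as is customary in the theory of Gr\"obner bases \cite{DK,Ho}, we break the bar complex of the Hadamard product into chain complexes of simplicial complexes, and the opposition of the two orders makes each nonempty one a cone. A related device, two different planar drawings of one binary tree, appears in the proof of \cite[Th.~1]{DGK}.

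The last section contains examples and applications. Among them is the dimension of the space of absolutely convergent integrands $\sum\alpha_i\wedge\overline{\beta_i}$ on the moduli space $M_{0,n+1}$, where $\alpha_i$ and $\beta_i$ are logarithmic forms. We do not give a presentation for arbitrary pairs of operads, and we end by showing that in this generality the failure of quadraticity found in \cite{DGK} has no bound: the Segre product of $\Lie$ with a Koszul operad can require new relations in every arity $n\geq3$ (Theorem~\ref{th:Segre}).

\section{Recollections: operads, bar complexes, envelopes}

This section fixes our notation; we refer to \cite{Fr,LV} for background. The ground field $\Bbbk$ has characteristic zero.

\subsection{Operads}
A \emph{species} is a functor from finite sets and bijections to finite-dimensional vector spaces. A \emph{twisted algebra} is an algebra for the Cauchy product
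\[
(M\cdot M')(I)=\bigoplus_{I=J\sqcup K}M(J)\otimes M'(K),
\]
and $\Sym(M)$ denotes the free commutative twisted algebra on~$M$. We write $\circ$ for the composition product and $X$ for its unit. All our operads satisfy $\cP(0)=0$ and $\cP(1)=\Bbbk$. The free operad on $V$ is denoted by $\cT(V)$, and the free right $\cP$-module on $W$ is $W\circ\cP$. The generating series of a species $M$ is $\sum_n\dim M(n)\,x^n/n!$.

\subsection{Bar complexes}
Two sets \emph{overlap} if they intersect and neither contains the other. A \emph{nested set} on a finite set $I$ is a family $N$ of proper subsets of~$I$, each with at least two elements, no two of which overlap. For $B\in N\cup\{I\}$, let $\inp(B)$ be the partition of $B$ into the maximal members of $N$ properly contained in $B$ and the remaining singletons. An operad $\cP$ has composition maps
\[
\gamma_N\colon\cP_N=\bigotimes_{B\in N\cup\{I\}}\cP(\inp(B))\longrightarrow\cP(I).
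\]
For $|I|\geq2$, its \emph{bar complex} is $\bigoplus_N\cP_N\otimes\det(\Bbbk^N)$, where the summand indexed by $N$ has degree $|N|+1$. The differential is the signed sum of the partial compositions $\cP_N\to\cP_{N\setminus\{B\}}$. The homology in degree one is the space of indecomposable operations. The following criterion is standard.

\begin{proposition}\label{prop:bar}
If the homology of all bar complexes of $\cP$ is concentrated in degree one, then $\cP$ is free.
\end{proposition}

\begin{proof}
Choose an equivariant complement $V$ to the decomposable operations in each arity $n\geq2$. The bar homology of $\cT(V)$ is $V$, placed in degree one, so $\cT(V)\to\cP$ induces a quasi-isomorphism of bar complexes. If this map of operads is bijective in arities less than $n$, then the map of bar complexes in arity $n$ is bijective in degrees at least two, and hence also in degree one. We conclude by induction on~$n$.
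\end{proof}

\subsection{Multiplicative envelopes}
The species $\partial\cP(I)=\cP(I\sqcup\{*\})$ is a twisted associative algebra under composition at~$*$. Composition at the other inputs makes it a right $\cP$-module, and the product is a map of right modules. The \emph{multiplicative envelope} of a $\cP$-algebra $A$ is the associative algebra $U_\cP(A)=\partial\cP\circ_\cP A$; for a Lie algebra, this is the usual enveloping algebra.

One says that $\cP$ has the \emph{PBW property} if $\partial\cP$ is a free right $\cP$-module. This holds if and only if the vector space $U_\cP(A)$ is naturally a functor of the vector space~$A$, as Khoroshkin \cite[Th.~3.4]{Kh} showed by adapting the criterion of Dotsenko and Tamaroff \cite{DT}.

\section{The freeness theorem}

\subsection{The polynomial PBW property}
We say that $\cP$ has the \emph{polynomial PBW property} if there is an exhaustive filtration $F_0\subseteq F_1\subseteq\cdots$ of $\partial\cP$ by right submodules, with $1\in F_0$ and $F_iF_j\subseteq F_{i+j}$, and an isomorphism
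\begin{equation}\label{eq:PBW}
\gr\partial\cP\cong\Sym(W\circ\cP)
\end{equation}
of graded twisted algebras and right $\cP$-modules. Here $W$ is a positively graded species with $W(\varnothing)=0$, and $\cP$ is placed in degree zero.

The right module $\Sym(W\circ\cP)=\Sym(W)\circ\cP$ is free, so the filtration splits as a filtration of right modules. Thus $\cP$ has the PBW property, and $\gr U_\cP(A)$ is the symmetric algebra of~$W(A)$. In the next two subsections, we fix such an operad $\cP$ and a homogeneous basis of each space~$W(k)$.

\subsection{Increasing trees and their blocks}
Let $I$ be a nonempty totally ordered finite set. An \emph{edge} on $I$ is a tuple $(v;w;v_1,\dots,v_k)$, where $v<v_1<\dots<v_k$ are elements of~$I$, $k\geq1$, and $w$ is a basis element of~$W(k)$. We call $v$ the \emph{source} and $v_1,\dots,v_k$ the \emph{targets}. When we say that an edge meets a subset or lies in it, we refer to the set $\{v,v_1,\dots,v_k\}$.

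A \emph{tree} on $I$ is a set of edges such that every element of $I\setminus\{\min I\}$ is a target of exactly one of them. An element $v$ and all its descendants support a tree, the \emph{subtree at}~$v$. A nonempty subset $B\subseteq I$ is a \emph{block} of a tree if every edge that meets $B\setminus\{\min B\}$ lies in~$B$.

For example, if $W=X$, our trees are the usual increasing rooted trees, and a block consists of a vertex together with the entire subtrees at some of its children.

\begin{lemma}\label{lem:overlap}
If two blocks $B$ and $B'$ of a tree overlap, then $\min B=\min B'$, and $B\cap B'$ is a block.
\end{lemma}

\begin{proof}
Suppose that $\min B<\min B'$, and let $i=\min(B\cap B')$. If $i\neq\min B'$, then the edge with target $i$ lies in both blocks, and its source is a smaller element of their intersection. Hence $\min B'$ belongs to $B\setminus\{\min B\}$. Every other element of $B'$ is a target of an edge lying in~$B'$, so it belongs to $B\setminus\{\min B\}$ by induction along the order. Thus $B'\subseteq B$, a contradiction. By symmetry, the two minima coincide, and the second assertion now follows from the definition.
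\end{proof}

Let $N$ be a nested set on~$I$. For each $B\in N\cup\{I\}$, we identify the members of $\inp(B)$ with their minima, so that $\inp(B)$ becomes an ordered subset of~$I$.

\begin{lemma}\label{lem:union}
The map $(t_B)\mapsto\bigcup_B t_B$ is a bijection from families of trees $t_B$ on the sets $\inp(B)$, $B\in N\cup\{I\}$, to trees on $I$ for which all members of $N$ are blocks.
\end{lemma}

\begin{proof}
An element $i\neq\min I$ is a nonminimal element of $\inp(B)$ for exactly one~$B$, namely the smallest one with $i\in B\setminus\{\min B\}$. Therefore the union is a tree. The elements of $B\setminus\{\min B\}$ occur only in the trees $t_{B'}$ with $B'\subseteq B$, so $B$ is a block of the union.

Conversely, suppose that all members of $N$ are blocks of~$t$. Assign each edge of $t$ to the smallest $B\in N\cup\{I\}$ containing it. Such an edge can meet a member of $\inp(B)$ only in its minimum, so it is an edge on~$\inp(B)$. If $i$ is a nonminimal element of $\inp(B)$, the edge with target $i$ lies in~$B$. Its source is less than~$i$, so it does not lie in the member with minimum~$i$, and it is assigned to~$B$. Thus the edges assigned to $B$ form a tree on $\inp(B)$, and we obtain the inverse map.
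\end{proof}

\subsection{Triangular bases}
We construct a basis $\{p_t\}$ of $\cP(I)$ indexed by trees on~$I$, together with a total order on these trees, by induction on~$|I|$. All choices are made for $\{1,\dots,n\}$ and transported by increasing bijections. For $|I|=1$, the basis consists of the operadic unit.

Suppose that $|I|\geq2$, put $m=\min I$, and identify $\cP(I)$ with $\partial\cP(I\setminus\{m\})$. For an edge $(m;w;v_1,\dots,v_k)$ of a tree~$t$, let $t_j$ be the subtree at~$v_j$, and let $I_j$ be its set of vertices. The \emph{profile} of $t$ is the set of all the resulting tuples $(w;I_1,\dots,I_k)$, and the \emph{degree} of $t$ is the sum of the degrees of the elements $w$ in its profile. Put
\[
\bar p_t=\prod_{(m;w;v_1,\dots,v_k)\in t}w(p_{t_1},\dots,p_{t_k})\ \in\ \Sym(W\circ\cP)(I\setminus\{m\}).
\]
By induction, these elements form a homogeneous basis. Using \eqref{eq:PBW}, choose a lift $p_t\in F_d$ of $\bar p_t$, where $d$ is the degree of~$t$. The lifts form a basis of~$\cP(I)$, and those of degree at most $d$ span $F_d(I\setminus\{m\})$.

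Choose a total order on profiles that refines the order by degree. We compare trees first by their profiles. Trees with the same profile are compared lexicographically by the subtrees at the targets of the edges with source~$m$, listed in the order of their roots.

\begin{proposition}\label{prop:triangular}
Let $N$ be a nested set on~$I$, let $(t_B)$ be a family of trees on the sets $\inp(B)$, and let $t$ be their union. Then
\[
\gamma_N\Bigl(\bigotimes_B p_{t_B}\Bigr)=p_t+\sum_{s<t}c_sp_s\qquad\text{for some }c_s\in\Bbbk.
\]
\end{proposition}

\begin{proof}
We use induction on~$|I|$, the case $|I|=1$ being trivial. Let $B_1\subset\dots\subset B_r=I$ be the members of $N\cup\{I\}$ that contain $m=\min I$, and put $B_0=\{m\}$. The first member of $\inp(B_i)$ is $B_{i-1}$. For each of its other members~$D$, let $q_D\in\cP(D)$ be the composite of the elements $p_{t_B}$ with $B\subseteq D$; it is the unit if $D$ is a singleton. Regard $p_{t_{B_i}}$ as an element of $\partial\cP$ with the distinguished input $B_{i-1}$, and act on it by the elements $q_D$ to obtain $u_i\in\partial\cP(B_i\setminus B_{i-1})$. The composite that we have to compute is the product $u_r\cdots u_1$.

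The edges of $t$ with source $m$ are precisely those of the trees $t_{B_1},\dots,t_{B_r}$ with that source. Since the filtration is compatible with products and with the right action, $u_r\cdots u_1$ lies in~$F_d$, where $d$ is the degree of~$t$. By \eqref{eq:PBW}, its class in $F_d/F_{d-1}$ is
\[
\prod_{(m;w;v_1,\dots,v_k)\in t}w(q_1,\dots,q_k),
\]
with $q_j$ defined as follows. If the edge belongs to $t_{B_i}$ and $s_j$ is the subtree of $t_{B_i}$ at~$v_j$, then $q_j$ is obtained by substituting the elements $q_D$ into~$p_{s_j}$.

Thus $q_j$ is itself a composite of basis elements along a nested set, and the union of the corresponding trees is the subtree $t_j$ of $t$ at~$v_j$. By induction, $q_j$ is equal to $p_{t_j}$ plus smaller terms. Expanding the product, we obtain $\bar p_t$ plus a combination of elements $\bar p_s$, where $s<t$ has the same profile as~$t$. Finally, $F_{d-1}(I\setminus\{m\})$ is spanned by basis elements of smaller degree, all of which precede~$p_t$.
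\end{proof}

\subsection{The main result}
Let $\cP_1,\dots,\cP_r$, with $r\geq2$, be operads with the polynomial PBW property, and let $I$ be a totally ordered finite set. By a \emph{tuple of trees} on $I$ we mean a tuple $\bt=(t_1,\dots,t_r)$, where $t_i$ is a tree for~$\cP_i$; we use the given order of $I$ for $i\neq2$ and the \emph{opposite} order for $i=2$. A \emph{common block} of $\bt$ is a subset $B$ with $2\leq|B|<|I|$ that is a block of every~$t_i$.

\begin{theorem}\label{th:main}
If $r\geq2$ and the operads $\cP_1,\dots,\cP_r$ have the polynomial PBW property, then their Hadamard product $\cO=\cP_1\otimes\dots\otimes\cP_r$ is a free symmetric operad. For $n\geq2$, the dimension of its space of generators of arity $n$ is the number of tuples of trees on $\{1,\dots,n\}$ without common blocks.
\end{theorem}

\begin{proof}
Fix $I=\{1,\dots,n\}$. The tensor products $p_\bt$ of the basis elements constructed above form a basis of~$\cO(I)$, which we order lexicographically. For a nested set~$N$, we have $\cO_N=\bigotimes_i(\cP_i)_N$. By Proposition~\ref{prop:triangular} and Lemma~\ref{lem:union}, the map $\gamma_N\colon\cO_N\to\cO(I)$ sends a basis to elements with distinct leading terms. It is therefore injective, and $p_\bt$ is the leading term of an element of its image if and only if all members of $N$ are common blocks of~$\bt$.

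We may now regard each $\cO_N$ as a subspace of~$\cO(I)$. The differential of the bar complex becomes a signed sum of inclusions. Intersecting each $\cO_N$ with the span of the basis elements not exceeding~$p_\bt$, we obtain a finite filtration of the bar complex by subcomplexes. In the subquotient indexed by~$\bt$, a nested set contributes the line $\Bbbk p_\bt$ if it consists of common blocks of~$\bt$, and contributes zero otherwise. Hence this subquotient is the augmented chain complex of the simplicial complex $\Delta(\bt)$ whose vertices are the common blocks of $\bt$ and whose simplices are the nested sets of them, with the empty simplex placed in degree one.

If $\bt$ has no common blocks, the subquotient is $\Bbbk$ in degree one. Otherwise, choose a common block $B$ that is minimal under inclusion, and suppose that it overlaps a common block~$B'$. Applying Lemma~\ref{lem:overlap} to $t_1$ and to~$t_2$, we find that
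\[
\min B=\min B'\qquad\text{and}\qquad\max B=\max B'.
\]
So $B\cap B'$ has at least two elements. By the same lemma, it is a block of every~$t_i$. It is thus a common block properly contained in~$B$, a contradiction. Therefore $B$ overlaps no common block, $\Delta(\bt)$ is a cone with apex~$B$, and the subquotient is acyclic.

It follows that the bar homology of $\cO$ is concentrated in degree one and has the stated dimension. Proposition~\ref{prop:bar} completes the proof.
\end{proof}

\section{Case of classical operads}

\subsection{Lie algebras and pre-Lie algebras}
A pre-Lie algebra has a product satisfying $(ab)c-a(bc)=(ac)b-a(cb)$.

\begin{proposition}\label{prop:examples}
The operads $\Lie$ and $\PL$ have the polynomial PBW property, with $W=X$ and $W=X\oplus\Lie$ respectively.
\end{proposition}

\begin{proof}
The twisted algebra $\partial\Lie$ is generated by the operators $\operatorname{ad}_a$, $a\in\Lie$. Filter it by the number of factors. Since $[\operatorname{ad}_a,\operatorname{ad}_b]=\operatorname{ad}_{[a,b]}$, we obtain a surjection $\Sym(\Lie)\to\gr\partial\Lie$ of algebras and right modules. The generating series $f=-\log(1-x)$ of $\Lie$ satisfies $f'=e^f$, so this surjection is bijective.

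The twisted algebra $\partial\PL$ is generated by the left and right multiplications $l_a$ and~$r_a$, $a\in\PL$. The pre-Lie identity gives
\[
[r_c,r_b]=r_{bc-cb},\qquad[r_c,l_a]=l_{ac}-l_al_c.
\]
Let $L$ be the span of the Lie polynomials in the operators~$l_a$. Give $L$ degree one and the operators $r_a$ degree two, and let $F_d$ be spanned by products of total degree at most~$d$. This is a multiplicative filtration by right submodules.

We have $[L,L]\subseteq F_1$ and $[r_c,r_b]\in F_2$. Furthermore, $[r_c,L]$ is spanned by iterated commutators of operators $l_b$ with a single element $l_{ac}-l_al_c$. Commutators with $l_b$ preserve $L+LL$, so $[r_c,L]\subseteq F_2$. Thus the associated graded algebra is commutative, and we obtain a surjection
\[
\Sym\bigl((X\oplus\Lie)\circ\PL\bigr)\to\gr\partial\PL
\]
of algebras and right modules. The generating series of $\PL$ satisfies $f=xe^f$ \cite{CL}. Hence $f'=e^f/(1-f)=\exp(f-\log(1-f))$, and this surjection is bijective too.
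\end{proof}

\subsection{Identities of commutator type}
If we single out one argument of a multilinear identity, we obtain a relation between multiplication operators. We say that the identity is \emph{of commutator type} if, for each choice of the argument, that relation is a Lie polynomial in the operators. The Jacobi identity is an example.

\begin{proposition}\label{prop:commutator}
An operad defined by identities of commutator type has the polynomial PBW property if and only if it has the PBW property.
\end{proposition}

\begin{proof}
If $\cP$ has generators $V$ and relations~$R$, then the twisted algebra $\partial\cP$ has generators $\partial V\circ\cP$ and relations $\partial R\circ\cP$. By assumption, this presentation also defines a twisted Lie algebra $\mathfrak g$ in right $\cP$-modules, and $\partial\cP=U(\mathfrak g)$. The PBW theorem for twisted Lie algebras \cite{Sto} gives $\gr U(\mathfrak g)\cong\Sym(\mathfrak g)$, and symmetrisation is an isomorphism of right modules $\Sym(\mathfrak g)\to U(\mathfrak g)$. If $\partial\cP$ is free, then $\mathfrak g$ is a direct summand of a free right module. It is then free by the homological criterion of \cite[Prop.~4.1]{DT}, and \eqref{eq:PBW} follows. The converse holds for every operad.
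\end{proof}

This applies to free operads generated in arities at least two. It also applies to Lie-admissible algebras, which amount to a Lie bracket and an unrelated commutative product, and to algebras with two Lie brackets whose sum is a Lie bracket. Indeed, both operads have Gr\"obner bases whose leading terms for the graded path-lexicographic order are left combs (see \cite{DU}), which implies the PBW property \cite[Th.~5.16]{Kh}. Theorem~\ref{th:main} now gives the following.

\begin{corollary}
The Hadamard product of two or more operads, each of which is free or is the operad of Lie algebras, of pre-Lie algebras, of Lie-admissible algebras or of two compatible Lie brackets, is a free operad.
\end{corollary}

\subsection{Operations on the tensor product of two Lie algebras}
We can now answer the question from the introduction.

\begin{theorem}\label{th:LieLie}
The operad $\Lie\otimes\Lie$ is free. The dimension $g_n$ of its space of generators of arity $n$ is positive for every $n\geq2$, and the series
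\[
x-\sum_{n\geq2}g_n\frac{x^n}{n!}\qquad\text{and}\qquad\sum_{n\geq1}((n-1)!)^2\,\frac{x^n}{n!}
\]
are inverse to each other under composition.
\end{theorem}

\begin{proof}
Freeness follows from Theorem~\ref{th:main} and Proposition~\ref{prop:examples}. The assertion about series follows from the isomorphism $\cT(V)\cong X\oplus(V\circ\cT(V))$. Apart from singletons, the blocks of the increasing path on $\{1,\dots,n\}$ are the final segments, and those of the decreasing path are the initial segments. These two trees have no common block, so $g_n>0$.
\end{proof}

The first values are $g_2=1$, $g_3=1$, $g_4=11$, $g_5=191$ and $g_6=5209$. The binary generator is the product~$*$. As the ternary generator, one can take the skew-symmetric operation that sends $x_1\otimes u_1$, $x_2\otimes u_2$, $x_3\otimes u_3$ to
\[
[[x_1,x_2],x_3]\otimes[[u_2,u_3],u_1]-[[x_2,x_3],x_1]\otimes[[u_1,u_2],u_3].
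\]

\subsection{Convergent integrals on moduli spaces}
Let $\Omega_n$ be the space of top degree forms on the complex variety $\overline M_{0,n+1}$ with logarithmic poles along the boundary. Bergstr\"om and Brown \cite{BB} computed, by inverting a power series, the dimension of the subspace of forms that converge on one real cell. Theorem~\ref{th:LieLie} gives the analogue for integrals over all complex points, which occur in the single-valued integration theory of Brown and Dupont~\cite{BD}.

\begin{corollary}
For $n\geq3$, the tensors $\sum\alpha_i\otimes\overline{\beta_i}\in\Omega_n\otimes\overline{\Omega_n}$ for which $\sum\alpha_i\wedge\overline{\beta_i}$ is absolutely integrable over $M_{0,n+1}(\mathbb C)$ form a space of dimension~$g_n$.
\end{corollary}

\begin{proof}
In local coordinates in which the boundary is $z_1\cdots z_s=0$, the form has density $\varphi/|z_1\cdots z_s|^2$ with $\varphi$ smooth. If $\varphi$ vanishes on each hyperplane $z_j=0$, then $\varphi=O(|z_1\cdots z_s|)$ and the integral converges; otherwise it diverges. Products of linearly independent holomorphic forms with linearly independent antiholomorphic forms are linearly independent. Hence convergence is equivalent to the vanishing of $\sum\Res_D\alpha_i\otimes\overline{\Res_D\beta_i}$ for every boundary divisor~$D$. The space $\Omega_n$ is dual to $\Lie(n)$, and up to signs the residues are dual to the partial compositions \cite{Ge}. Our space is therefore dual to the space of indecomposables of $(\Lie\otimes\Lie)(n)$.
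\end{proof}

\subsection{Associative factors}
The PBW property alone is not sufficient for Theorem~\ref{th:main}. The operads $\Com$ and $\Ass$ have that property, but $\Lie\otimes\Com=\Lie$ is not free, and neither is $\Ass\otimes\Ass$, which contains an associative product. One associative factor is harmless, however. The following statement extends the theorems of \cite{ST} and~\cite{BL}.

\begin{proposition}
If $\cP$ has the polynomial PBW property, then $\cP\otimes\Ass$ is free.
\end{proposition}

\begin{proof}
The bar complex on $I$ is a direct sum over the total orders of~$I$. The summand for a given order consists of the spaces $\cP_N$ for which all members of $N$ are intervals. Filter it by the basis of $\cP(I)$ constructed from that order, as in the proof of Theorem~\ref{th:main}. The vertices of each resulting simplicial complex are the blocks of a tree that are intervals $B$ with $2\leq|B|<|I|$. Two intervals with the same minimum do not overlap, so by Lemma~\ref{lem:overlap} this complex is a simplex or is empty. Now apply Proposition~\ref{prop:bar}.
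\end{proof}

\subsection{Segre products}
If $\cP\otimes\cQ$ is free, then so is its suboperad generated by binary operations. Thus the Segre product of two binary quadratic operads with the polynomial PBW property is free. It then coincides with their Manin white product, which is defined by its quadratic relations. For $\cP=\cQ=\Lie$, this is \cite[Th.~1]{DGK}. If the hypothesis on one factor is replaced by Koszulness, even finite presentability is lost.

Let $\cQ$ be the operad generated by four binary operations $\alpha,\beta,\mu,\nu$ without symmetries, subject to the relations
\begin{align*}
\mu(\alpha(a,b),c)&=\alpha(\mu(a,c),b),\\
\mu(\beta(a,b),c)&=\beta(\mu(a,c),b),\\
\nu(\alpha(a,b),c)&=\nu(\beta(a,b),c).
\end{align*}

\begin{theorem}\label{th:Segre}
The operad $\cQ$ is Koszul, and the Segre product of $\Lie$ and $\cQ$ is not finitely presented. More precisely, in each arity $n\geq3$ it has a relation that does not follow from the relations of smaller arity.
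\end{theorem}

\begin{proof}
Let $\cT$ be the free operad on $\alpha,\beta,\mu,\nu$. Its monomials are planar binary trees with labelled vertices and leaves. Define the \emph{height} of a monomial to be the number of its vertices labelled~$\alpha$, plus the number of pairs of vertices $(u,v)$ such that $u$ is labelled~$\mu$, $v$ is labelled $\alpha$ or~$\beta$, and $v$ is reached from $u$ by repeatedly passing to the first argument.

Applying a relation from left to right anywhere in a monomial lowers the height by one. Two different occurrences of left-hand sides never share a vertex. Hence every monomial has a unique normal form, and the normal monomials form a basis of~$\cQ$. Filter the bar complex of $\cQ$ by the height of the monomial obtained by grafting the normal monomials at its vertices. The associated graded complex is the bar complex of the operad in which the three left-hand sides are set equal to zero. That operad has quadratic monomial relations and so is Koszul \cite{Ho}. Therefore $\cQ$ is Koszul.

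The Segre product is the image of the map $\cT\to\Lie\otimes\cQ$ that sends a monomial $m$ to $\ell(m)\otimes[m]$, where $[m]$ is its class in~$\cQ$, and $\ell(m)$ is obtained by replacing every operation by the Lie bracket. Its kernel $K$ is spanned by the linear dependences between the elements~$\ell(m)$, with $m$ ranging over a single class.

For $k\geq0$, consider the monomial
\[
m_k=\nu\bigl(\mu(\cdots\mu(\mu(\alpha(a,b),c_1),c_2)\cdots,c_k),d\bigr)
\]
of arity $k+3$, and let $m_k'$ be obtained from it by replacing $\alpha$ by~$\beta$. Moving $\alpha$ up to~$\nu$, changing it into~$\beta$, and moving it back, we see that $[m_k]=[m_k']$. Since $\ell(m_k)=\ell(m_k')$, we have $m_k-m_k'\in K$.

We claim that every proper submonomial of $m_k$ has coefficient zero in every element of~$K$. A submonomial that does not contain $\alpha$ is alone in its class, and its image under $\ell$ is nonzero. A proper submonomial that contains $\alpha$ does not contain~$\nu$. If it has $j$ vertices labelled~$\mu$, its class consists of the $j+1$ monomials obtained by moving $\alpha$ past them. Their images under $\ell$ are left-normed Lie monomials with the same first letter and with the other letters in different orders, so they are linearly independent. This proves the claim.

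Consequently, $m_k$ has coefficient zero in every element of the ideal generated by the components of $K$ of arity less than $k+3$. The relation $m_k-m_k'$ therefore does not belong to that ideal.
\end{proof}

\end{document}
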